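\documentclass[12pt]{article}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cO}{\mathcal O}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\ta}{\textnormal{a}}
\newcommand{\te}{\textnormal{e}}
\newcommand{\Din}{\Delta^{\textnormal{in}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal Step Sizes and Exit Asymptotics\\ for Discretized Transcritical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the step sizes $h$ for which the explicit Euler discretization of the fast-slow transcritical normal form reproduces the passage known from continuous time. For sections at distance $\rho$ from the singularity, the exact range is $h\rho<3/2$, independently of the time scale separation $\epsilon$. In the jump case, orbits exit at height $\Omega\sqrt\epsilon+\frac h2\epsilon\log\frac1\epsilon+\cO(\epsilon)$, where $\Omega$ is given by a zero of a parabolic cylinder function. In the case of exchange of stability, the slow manifold follows the outgoing branch up to $hy=2.2955\ldots$, and no further. The local analysis is carried out for general maps, so it also covers higher order terms and all consistent Runge--Kutta methods.
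\end{abstract}

\section{Introduction}

The subject of this paper is the map
\begin{equation}\label{euler}
p:\begin{pmatrix}x\\y\end{pmatrix}\mapsto\begin{pmatrix}\tilde x\\ \tilde y\end{pmatrix}
=\begin{pmatrix}x+h(x^2-y^2+\lambda\epsilon)\\ y+h\epsilon\end{pmatrix},\qquad h,\epsilon>0 .
\end{equation}
It is one explicit Euler step of length $h$ for the fast-slow system
\begin{equation}\label{ode}
x'=x^2-y^2+\lambda\epsilon,\qquad y'=\epsilon .
\end{equation}
The critical set $\{x^2=y^2\}$ has a transcritical singularity at the origin. Its attracting branches for \eqref{ode} are $S_\ta^\pm=\{x=-|y|,\ \pm y>0\}$. Krupa and Szmolyan \cite{KS} showed that orbits arriving along $S_\ta^-$ continue along $S_\ta^+$ if $\lambda<1$, and jump along the positive $x$-axis, at height $\cO(\sqrt\epsilon)$, if $\lambda>1$.

Engel and Kuehn \cite[Theorem 3.1]{EK} obtained this alternative for \eqref{euler} by a discrete blow-up. For sections at $x=\pm\rho$ they assume $h\rho^3<\epsilon$, and they bound the height of the jump by $\cO(\epsilon^{1/3})$. Related blow-up analyses exist for the fold \cite{NS} and the pitchfork \cite{AEK}. Jelbart and Kuehn \cite{JK} later treated general smooth fast-slow maps near such points. They approximate the map to finite order by the time-one map of a vector field, to which \cite{KS} applies. This needs no small step size, but it is local, and an approximation of finite order does not by itself control exponentially small distances. The canard case $\lambda=1$ is studied in \cite{EJ,EG}, and Lu \cite{Lu} computes canard thresholds of Runge--Kutta maps at a fold with no relation between the small parameters $h$ and $\epsilon$.

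We prove three results. Theorem~\ref{main} shows that the alternative holds for \eqref{euler} exactly when $h\rho<3/2$. This range exceeds the linear stability limit $h\rho<1$ and includes step sizes for which the fast dynamics at the entry section is chaotic. The theorem also replaces the bound $\cO(\epsilon^{1/3})$ by a two-term expansion. Theorem~\ref{general} gives the local statement, with the expansion and exponential contraction, for general maps and uniformly in $h$. In particular, it extends the result to other discretization schemes, a question raised in \cite[Section 4]{EK}. Theorem~\ref{buffer} finds the exact point at which the slow manifold of \eqref{euler} leaves $S_\ta^+$.

The first and third results involve a slow passage through a period-doubling bifurcation. That loss of stability is delayed there for analytic maps is well known, as is the role of the integrated logarithm of the multiplier; see Neishtadt \cite{N87}, Baesens \cite{Ba}, Fruchard \cite{Fr}, and the global results of Fruchard and Sch\"afke \cite{FS}. The first half of Theorem~\ref{buffer} is a result of their type, for which we give a direct proof by truncated Laplace transforms, a standard tool of Gevrey asymptotics. The second half says that the delay cannot be longer, for any $\lambda<1$. The closest statement we know is Neishtadt's theorem on maximal delay at Hopf bifurcations of flows \cite{N26}.

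Section~\ref{sec:cont} recalls the continuous-time problem. Section~\ref{sec:disc} states the theorems. The passage near the origin is analysed in Sections~\ref{sec:scale}--\ref{sec:jump}, the entry for large steps in Section~\ref{sec:entry}, and the period-doubling in Sections~\ref{sec:flip} and~\ref{sec:buffer}. Section~\ref{sec:proofs} assembles the proofs, and Section~\ref{sec:out} lists what remains open.

\section{Transcritical singularity in continuous time}\label{sec:cont}

Near a generic transcritical point, a planar fast-slow system takes the form \cite{KS}
\begin{equation}\label{nf}
x'=f:=x^2-y^2+\lambda\epsilon+\mathcal R_1,\qquad y'=\epsilon g:=\epsilon(1+\mathcal R_2),
\end{equation}
where
\begin{equation}\label{orders}
\mathcal R_1=\cO(x^3,x^2y,xy^2,y^3,\epsilon x,\epsilon y,\epsilon^2),\qquad \mathcal R_2=\cO(x,y,\epsilon).
\end{equation}
In the variables $(X,T)=(x,y)/\sqrt\epsilon$ of the scaling chart, the limit $\epsilon\to0$ is the Riccati equation
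\begin{equation}\label{ric}
\rmd X/\rmd T=X^2-T^2+\lambda .
\end{equation}
Its solution by parabolic cylinder functions $D_\ell$ is classical; compare \cite{Ha}. Put
\[
\ell=\tfrac12(\lambda-1),\qquad W(T)=D_\ell(-\sqrt2\,T),\qquad \xi=-W'/W .
\]
Since $W''=(T^2-\lambda)W$, the meromorphic function $\xi$ solves \eqref{ric}.

\begin{lemma}\label{weber}
\begin{enumerate}
\item[(a)] $\xi(T)=T-\ell/T+\cO(|T|^{-3})$ as $|T|\to\infty$ with $\pi/2\le\arg T\le\pi$.
\item[(b)] If $\lambda<1$, then $\xi$ has no real pole, and $\xi(T)=-T+(\lambda+1)/(2T)+\cO(T^{-3})$ as $T\to+\infty$.
\item[(c)] If $\lambda>1$, then $W$ has a smallest real zero $\Omega=\Omega(\lambda)$. It is positive for $\lambda<3$, zero for $\lambda=3$ and negative for $\lambda>3$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=-\sqrt2\,T$, the recurrence for $D_\ell'$ gives $\xi=T+\sqrt2\,\ell D_{\ell-1}(z)/D_\ell(z)$. The claims follow from the standard expansions of $D_\ell(z)=U(-\ell-\frac12,z)$ for large $z$ and the location of its real zeros \cite[\S\S12.9, 12.11]{DLMF}.
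\end{proof}

By \eqref{ric} we get $\xi'=\pm1+\cO(T^{-2})$ and $\xi''=2\xi\xi'-2T=\cO(1/|T|)$ in the real limits in (a) and (b). Hence $\xi',\xi'',\xi'''$ are bounded on $\mathbb R$ if $\lambda<1$, and on every $(-\infty,T_1]$ with $T_1<\Omega$ if $\lambda>1$. In the latter case, $\xi$ increases to $+\infty$ as $T\uparrow\Omega$. Its inverse $\theta(X)$ is defined for large $X$ and satisfies
\begin{equation}\label{theta}
\theta=\Omega+\cO(X^{-1}),\quad \theta'=\frac1{X^2-\theta^2+\lambda},\quad \theta''=-2X^{-3}+\cO(X^{-5}),\quad \theta'''=\cO(X^{-4}).
\end{equation}

\section{Transcritical singularity in discrete time}\label{sec:disc}

For $\rho>0$ and an open interval $J\ni0$, independent of $\epsilon$, let
\[
\Din=\{(-\rho,y):y+\rho\in J\}.
\]
For a point $z$, let $\Pi_\ta(z)$ be its first iterate with $y>0$ and $x\le-\rho$, and let $\Pi_\te(z)$ be its first iterate with $x\ge\rho$. Since $y$ advances in steps of size $h\epsilon$, we measure contraction by the distance to an invariant curve.

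\begin{theorem}\label{main}
Fix $\lambda\ne1$, $\rho>0$ and $0<\nu_0<3/2$. There are $J$ and $\epsilon_0,c,C>0$ such that, for all $0<\epsilon\le\epsilon_0$ and $0<h\le\nu_0/\rho$, the map \eqref{euler} has a forward invariant curve $S$, starting within distance $C\epsilon$ of $S_\ta^-$, with the following properties for every $z\in\Din$.
\begin{enumerate}
\item[(T1)] If $\lambda<1$, then $(x,y)=\Pi_\ta(z)$ exists, and
\[
|x+\rho|\le Ch\epsilon,\qquad |y-\rho|\le C\epsilon,\qquad \dist((x,y),S)\le Ce^{-c/\epsilon}.
\]
\item[(T2)] If $\lambda>1$, then $(x,y)=\Pi_\te(z)$ exists, $|x-\rho|\le Ch$, $\dist((x,y),S)\le Ce^{-c/\epsilon}$, and
\[
\Big|\,y-\Omega(\lambda)\sqrt\epsilon-\frac h2\,\epsilon\log\frac1\epsilon\,\Big|\le C\epsilon .
\]
The curve $S$ crosses $\{x=\rho\}$ at a height $y$ obeying the same estimate.
\end{enumerate}
The bound $3/2$ is optimal:
\begin{enumerate}
\item[(T3)] Fix $h\ge3/(2\rho)$ and any $J$. For all small $\epsilon$ there is $z\in\Din$ such that $\Pi_\ta(z)$ does not exist and $\Pi_\te(z)$ lies in $\{y<-\rho/2\}$.
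\end{enumerate}
\end{theorem}

Thus the exit height is exactly of order $\sqrt\epsilon$ unless $\lambda=3$. For $\lambda=3$ and fixed $h$, its leading term is created by the discretization.

Next consider a general map
\begin{equation}\label{gen}
\tilde x=x+hf,\qquad \tilde y=y+h\epsilon g,\qquad 0<h\le h_0,
\end{equation}
with $f,g$ as in \eqref{nf} and \eqref{orders}. The number $h_0$ is arbitrary. The functions $\mathcal R_1,\mathcal R_2$ may depend on $h$, but are bounded in $C^4$, uniformly in $h$, on a fixed neighbourhood of $(x,y,\epsilon)=0$. Put $\alpha=\frac16\partial_x^3\mathcal R_1(0)$ and $\beta=\partial_x\mathcal R_2(0)$, and define
\[
B^-=\{|y+\rho|\le\rho/2,\ |x-y|\le c_0\rho\},\qquad B^+=\{\rho/4\le y\le\rho/2,\ |x+y|\le c_0\rho\}.
\]

\begin{theorem}\label{general}
Fix $\lambda\neq1$. There are $c_0,\rho_0>0$ such that for each $0<\rho\le\rho_0$ there are $\epsilon_0,c,C>0$ with the following property. For $0<\epsilon\le\epsilon_0$ and $0<h\le h_0$, the map \eqref{gen} has a locally forward invariant curve $S$, starting within distance $C\epsilon$ of the critical set, such that:
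\begin{enumerate}
\item[(G1)] If $\lambda<1$, then $S$ contains a graph $x=\phi(y)$, $|y|\le2\rho$, with $|\phi(y)+|y||\le C(y^2+\sqrt\epsilon)$. Every orbit starting in $B^-\cup B^+$ crosses the strip $\rho\le y\le2\rho$, and $|x-\phi(y)|\le Ce^{-c/\epsilon}$ there.
\item[(G2)] If $\lambda>1$ and $z\in B^-$, then $(x,y)=\Pi_\te(z)$ exists, $\dist((x,y),S)\le Ce^{-c/\epsilon}$, and
\begin{equation}\label{exit}
\Big|\,y-\Omega(\lambda)\sqrt\epsilon-\frac{h+\beta-\alpha}2\,\epsilon\log\frac1\epsilon\,\Big|\le C\epsilon .
\end{equation}
\end{enumerate}
\end{theorem}

For small $\rho$ the attracting slow manifolds cross $B^-$ and $B^+$, however they are chosen. So $S$ represents their extensions up to exponentially small errors. Taking $h=1$ covers maps that do not come from a discretization.

Theorem~\ref{general} applies to every Runge--Kutta method $(a_{ij},b_i,c_i)$ with $\sum b_i=1$ and $c_i=\sum_ja_{ij}$, used on a smooth system \eqref{nf}. Indeed, the Jacobian of \eqref{nf} is small near the origin, so the stage equations have a unique small solution there, uniformly in $h\le h_0$. Give $x,y$ weight one and $\epsilon$ weight two. Expanding the stages shows that the method has the form \eqref{gen}, with $g$ changed by terms of weight at least two and $f$ replaced by
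\[
f+2h\Big(\sum b_ic_i\Big)(x^3-xy^2+\lambda\epsilon x-\epsilon y)+(\text{terms of weight}\ge4).
\]
In terms of the coefficients $\alpha,\beta$ of the differential equation, the factor $h+\beta-\alpha$ in \eqref{exit} therefore becomes $h(1-2\sum b_ic_i)+\beta-\alpha$. The logarithmic error of the scheme vanishes precisely for methods of order at least two.

Finally we return to \eqref{euler}, for which the curve $S$ is a graph $x=\phi(y)$ over a half-line. The multiplier along $S_\ta^+$ is $1-2hy$, so this branch becomes repelling at $hy=1$. Define
\[
\Lambda(s)=\int_0^s\log|1-2t|\rmd t=-s-\tfrac12(1-2s)\log|1-2s| ,
\]
and let $\nu_*=2.2955\ldots$ be the positive zero of $\Lambda$. Note that $\Lambda$ decreases on $[0,1]$ and increases afterwards.

\begin{theorem}\label{buffer}
Fix $\lambda<1$ and $h>0$.
\begin{enumerate}
\item[(B1)] If $0<\sigma<\nu<\nu_*$, then $|\phi(y)+y|\le C\epsilon$ for $\sigma\le hy\le\nu$ and all small $\epsilon$.
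\item[(B2)] If $\nu>\nu_*$, then for all small $\epsilon$ there is $y$ with $1\le hy\le\nu$ and $|\phi(y)+y|>1/h$.
\end{enumerate}
\end{theorem}

\subsection{Scaling transformation}\label{sec:scale}

In Sections~\ref{sec:scale}--\ref{sec:jump} we study \eqref{gen}. We first choose $\rho$ small and then $\epsilon$ small. In Sections~\ref{sec:scale} and~\ref{sec:slow}, constants do not depend on $\rho,\epsilon,h$. Set
\[
\delta=\sqrt\epsilon,\qquad \tau=h\delta,\qquad (X,T)=(x,y)/\delta,\qquad \jb T=1+|T| .
\]
The map becomes $\tilde X=X+\tau F$, $\tilde T=T+\tau G$. With $r=1+|X|+|T|$, we have
\begin{equation}\label{FG}
\begin{gathered}
F=X^2-T^2+\lambda+\cO(\delta r^3),\qquad F_X=2X+\cO(\delta r^2),\qquad F_T=-2T+\cO(\delta r^2),\\
G=1+\cO(\delta r),\qquad G_X,G_T=\cO(\delta).
\end{gathered}
\end{equation}
We use this one chart on the whole region $\delta r=\cO(\rho)$. The following lemma makes that possible.

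\begin{lemma}\label{comp}
Fix $B,K_0\ge1$ and $k\in\{0,1,2\}$. Suppose that for $0\le n<N$ we have $\tau/2\le T_{n+1}-T_n\le2\tau$, $\tau\jb{T_n}\le1/2$, $z_n\ge0$ and
\[
z_{n+1}\le\big(1-\tau\jb{T_n}+\tau B\mathbf 1_{|T_n|\le K_0}\big)z_n+\tau\Gamma\jb{T_n}^{k+1}.
\]
Put $A_N=\int_{T_0}^{T_N}\jb t\rmd t$. Then
\[
z_N\le C\big(z_0e^{-A_N/4}+\Gamma\jb{T_N}^k\big),\qquad \jb{T_0}^ke^{-A_N/4}\le C\jb{T_N}^k .
\]
\end{lemma}

\begin{proof}
Let $A(t)=\int_t^{T_N}\jb{t'}\rmd t'$. On $[T_n,T_{n+1}]$ we have $\frac12\jb{T_n}\le\jb t\le2\jb{T_n}$, so $A(T_n)-A(T_{n+1})\le4\tau\jb{T_n}\le2$. At most $4K_0/\tau+1$ indices satisfy $|T_n|\le K_0$. Hence the product of the brackets from $n=j$ to $N-1$ is at most $Ce^{-A(T_j)/4}$, and
\[
z_N\le Cz_0e^{-A_N/4}+C\Gamma\int_{T_0}^{T_N}\jb t^{k+1}e^{-A(t)/4}\rmd t .
\]
Both claims follow from $\jb t\le\jb{T_N}(1+A(t))$ and $A'(t)=-\jb t$.
\end{proof}

\subsection{Dynamics along the Riccati solution}\label{sec:slow}

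Let $I=[-2\rho/\delta,T_1]$, where $T_1=3\rho/\delta$ if $\lambda<1$ and $T_1=\theta(L+4)$ if $\lambda>1$. The constant $L$ depends only on $\lambda$ and is fixed in Section~\ref{sec:jump}. By Lemma~\ref{weber} there is $K_0$ with $\xi(T)\le-0.9\jb T$ for $T\in I$, $|T|\ge K_0$. Consider the tube
\[
\mathcal T=\{T\in I,\ |X-\xi(T)|\le\jb T/4\}.
\]
In $\mathcal T$ we have $r\le C\jb T$, $\delta\jb T\le4\rho$ and $\frac12\le G\le2$. Moreover, there is $B$ such that for $(X,T),(X',T)\in\mathcal T$ and $|\zeta|\le\jb T/4$,
\begin{equation}\label{mult}
0\le1+\tau(X+X'+\zeta)\le1-\tau\jb T+\tau B\mathbf 1_{|T|\le K_0}.
\end{equation}

\begin{proposition}\label{slow}
There is $c_1>0$ such that the following holds for small $\rho$ and $\epsilon$.
\begin{enumerate}
\item[(i)] Let $T_0\in I$ and $|X_0-\xi(T_0)|\le c_1\jb{T_0}$. As long as $T_n\in I$, the orbit stays in $\mathcal T$ and
\[
|X_n-\xi(T_n)|\le C\big(|X_0-\xi(T_0)|e^{-A_n/4}+\delta\jb{T_n}^2\big).
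\]
\item[(ii)] There is a piecewise $C^1$, locally forward invariant curve $S$ whose initial part is a graph $X=\Phi(T)$ over $I$, with $|\Phi-\xi|\le C\delta\jb T^2$ and $|\Phi'-\xi'|\le C\delta\jb T$.
\item[(iii)] The orbits in (i) satisfy $|X_n-\Phi(T_n)|\le C\jb{T_0}e^{-A_n/4}$ as long as $T_n\le T_1-2\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $e=X-\xi(T)$. In $\mathcal T$, Taylor's formula, \eqref{ric}, \eqref{FG} and $\tau\le h_0\delta$ give
\begin{equation}\label{erec}
\tilde e=e+\tau F-\tau G\xi'+\cO(\tau^2)=\big(1+\tau(X+\xi)\big)e+\cO(\tau\delta\jb T^3).
\end{equation}
By \eqref{mult} and Lemma~\ref{comp} with $k=2$, the stated bound holds at step $n$ if all earlier points lie in $\mathcal T$. It implies $|e_n|\le C(c_1+\rho)\jb{T_n}\le\jb{T_n}/4$ for small $c_1$ and $\rho$, which closes the induction.

(ii) At $T_0=-2\rho/\delta$ we have $F-G=(2\xi+e)e+\cO(\delta\jb{T_0}^3)$. So $F=G$ at some point with $|e|\le C\delta\jb{T_0}^2$. There $f=\epsilon g$, so this point is $\cO(\epsilon)$-close to the critical set for fixed $\rho$. Join it to its image by a straight segment, which has slope one, and let $S$ be the union of the forward images of the segment. Part (i) and the last inequality of Lemma~\ref{comp} give $|e|\le C\delta\jb T^2$ along these images over $I$.

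The slope $m=\rmd X/\rmd T$ is transported by
\[
\tilde m=\frac{m+\tau(F_Xm+F_T)}{1+\tau(G_T+G_Xm)} .
\]
Put $u=m-\xi'(T)$. As long as $|u|\le1$, the denominator is $1+\cO(\tau\delta)>0$, so the images are graphs over adjacent intervals. Using $\xi''=2\xi\xi'-2T$ we find
\[
\tilde u=u+2\tau(Xu+e\xi')+\cO(\tau\delta\jb T^2)=(1+2\tau X)u+\cO(\tau\delta\jb T^2).
\]
On the initial segment $|u|=\cO(T_0^{-2})\le\delta\jb{T_0}$. Lemma~\ref{comp} with $k=1$ gives $|u|\le C\delta\jb T$, which is less than one for small $\rho$.

(iii) Put $d=X-\Phi(T)$ and compare the images of $(X,T)$ and $(\Phi(T),T)$. The second image lies on $S$, and their $T$-coordinates differ by $\cO(\tau\delta|d|)$. As $\Phi'$ is bounded, $\tilde d=(1+\tau(X+\Phi(T)+\zeta))d$ with $\zeta=\cO(\delta\jb T^2)=\cO(\rho\jb T)$. Apply \eqref{mult} and Lemma~\ref{comp} with $\Gamma=0$.
\end{proof}

We set $c_0=\min(c_1,1)/5$. Then, for small $\epsilon$, part (i) applies to all points of $B^-$, and also of $B^+$ if $\lambda<1$. From now on constants may depend on $\rho$.

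\subsection{Dynamics along the fast fibre}\label{sec:jump}

Let $\lambda>1$. We follow orbits up to $x=\varrho$, where $\varrho=\rho$ in general. If $\mathcal R_1=\mathcal R_2=0$, we allow any fixed $\varrho\ge\rho$. Consider
\[
\mathcal Z=\{|T-\Omega|\le1,\ L\le X\le\varrho(1+2h_0\varrho)/\delta\}.
\]
In $\mathcal Z$, condition \eqref{orders} gives
\begin{equation}\label{FGZ}
F=X^2-T^2+\lambda+\alpha\delta X^3+\cO(\delta X^2+\delta^2X^4),\qquad G=1+\beta\delta X+\cO(\delta+\delta^2X^2).
\end{equation}
Choose $L\ge3$ so large, and then $\rho$ so small, that $|\theta-\Omega|\le\frac12$ and $0<\theta'\le\frac13$ on $[L,\infty)$, and that in $\mathcal Z$
\begin{equation}\label{Zb}
X^2/2\le F\le2X^2,\qquad F_X-|F_T|\ge|G_X|+|G_T| .
\end{equation}
Smallness of $\rho$ serves here only to absorb $\mathcal R_1$ and $\mathcal R_2$.

\begin{proposition}\label{jump}
Every orbit starting in $B^-$ has a first iterate with $x\ge\varrho$. This iterate satisfies \eqref{exit} and $x-\varrho\le Ch$, and it lies within distance $Ce^{-c/\epsilon}$ of $S$. The curve $S$ crosses $\{x=\varrho\}$ at a height satisfying \eqref{exit}.
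\end{proposition}

\begin{proof}
Restart the count at the first iterate with $T\ge\theta(L+2)$, and put $q=T-\theta(X)$. By Proposition~\ref{slow}, $X_0=L+2+\cO(\delta)$, $q_0=\cO(\delta)$ and $|X_0-\Phi(T_0)|\le Ce^{-c/\epsilon}$.

In $\mathcal Z$ we have $\tilde X-X\ge\tau X^2/2$ and $\tilde X\le CX$. Comparison with integrals in $X$ shows that, along an orbit in $\mathcal Z$,
\begin{equation}\label{sums}
\sum_j\tau\,(1+\delta X_j^2)\le C .
\end{equation}
Since $\log(\tilde X/X)=\tau X+\cO(\tau+\tau\delta X^2)$, it follows that $\sum_{j<n}\tau X_j=\log X_n+\cO(1)$. Next, \eqref{theta} and \eqref{FGZ} give
\begin{align*}
\tilde q-q&=\tau G-\tau\theta'F-\tfrac12\tau^2\theta''F^2+\cO(\tau^3X^2)\\
&=\tau\big[(h+\beta-\alpha)\delta X+\cO(|q|X^{-2}+\delta+\delta^2X^2)\big].
\end{align*}
The discrete Gronwall inequality yields $|q_n|\le C\delta\log X_n$. Therefore $|T_n-\Omega|\le1$ persists, and the orbit leaves $\mathcal Z$ only through its right side. Also $|q_n|X_n^{-2}\le C\delta$, so summation with \eqref{sums} gives
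\[
q_n=(h+\beta-\alpha)\,\delta\log X_n+\cO(\delta).
\]
When $X_n$ is of order $1/\delta$, we have $\theta(X_n)=\Omega+\cO(\delta)$, and \eqref{exit} follows for $y=\delta T_n$. The same argument applies to orbits on $S$. The bound on $x-\varrho$ follows from \eqref{Zb}.

Over $[\theta(L+1),\theta(L+3)]$ we have $\Phi'\ge2$. So this part of $S$ is a graph $T=\Theta(X)$ with $|\Theta'|\le1$. The slope $\hat m=\rmd T/\rmd X$ is mapped to
\[
\frac{\hat m+\tau(G_T\hat m+G_X)}{1+\tau(F_X+F_T\hat m)} .
\]
By \eqref{Zb}, the denominator is positive and the bound $|\hat m|\le1$ is preserved. Hence $S$ continues across $\mathcal Z$ as a graph with Lipschitz constant one. Put $d=T-\Theta(X)$. Comparing the images of $(X,T)$ and $(X,\Theta(X))$ gives
\[
|\tilde d|\le\big(1+C\tau(1+\delta X^2)\big)|d| .
\]
By \eqref{sums}, $|d_n|\le C|d_0|\le C|X_0-\Phi(T_0)|\le Ce^{-c/\epsilon}$.
\end{proof}

The term $h\delta\log X$ is the familiar logarithmic correction in the iteration of $x\mapsto x+hx^2$. For a logarithmic term of the other kind, produced by higher order terms in a flow, see the analysis of the fold in \cite{KSfold}.

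\subsection{Entry for large step sizes}\label{sec:entry}

From now on we consider \eqref{euler}. For any $k>0$, this map is invariant under
\begin{equation}\label{scaling}
(x,y,\epsilon,h)\mapsto(kx,ky,k^2\epsilon,h/k),
\end{equation}
and $X,T,\tau$ do not change. In this section we normalize the section $\Din$ to $\rho=1$. Fix $h_0\in[1,3/2)$. Let $B^-$ be the box belonging to a small radius $\rho_1\le1/4$ for which Sections~\ref{sec:slow} and~\ref{sec:jump} apply. In the variables $w=hx+\frac12$ and $s=-hy$, the map reads
\begin{equation}\label{quad}
\tilde w=w^2+\tfrac14-s^2+\lambda h^2\epsilon,\qquad \tilde s=s-h^2\epsilon .
\end{equation}
For $\epsilon=0$ this is the logistic map with parameter $1+2s$. Its fixed points are $\frac12\pm s$.

\begin{lemma}\label{entry}
There is $j_0>0$ such that, for small $\epsilon$ and all $h\le h_0$, every orbit starting at $(-1,y_0)$ with $|y_0+1|\le j_0$ enters $B^-$, and satisfies $x<1$ until then.
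\end{lemma}

\begin{proof}
First let $h\le1/2$, and take $j_0\le c_0\rho_1$. The variable $z=x-y$ obeys
\[
\tilde z=(1+2hy+hz)z+h\epsilon(\lambda-1).
\]
For $-1-j_0\le y\le-\rho_1$ and $|z|\le j_0$, the bracket has modulus at most $1-h\rho_1$. So $|z|\le j_0$ persists up to the first iterate with $y\ge-\rho_1$, which lies in $B^-$.

Now let $1/2\le h\le h_0$. Fix $s_0\in(h_0,3/2)$ and $0<\gamma\le\min\{\rho_1/2,(3/2-s_0)/6\}$. Suppose that $\rho_1/2\le s\le s_0$ and
\begin{equation}\label{trap}
|w|\le\tfrac12+s-\gamma .
\end{equation}
Then
\begin{align*}
w^2+\tfrac14-s^2&\le\tfrac12+s-\gamma-\gamma(2s-\gamma)\le\tfrac12+s-\gamma-\gamma^2,\\
w^2+\tfrac14-s^2&\ge-\tfrac12-s+(\tfrac32-s)(\tfrac12+s)\ge-\tfrac12-s+3\gamma .
\end{align*}
Thus \eqref{trap} holds again at the next step if $\epsilon$ is small. For small $j_0$ it holds initially, with $s\le s_0$, and it implies $x\le|y|-\gamma/h<1$.

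Freeze $s=h\rho_1\in[\rho_1/2,3/8]$ and put $\epsilon=0$. The map \eqref{quad} then sends $\{|w|\le\frac12+s-\frac\gamma2\}$ into $[0,\frac12+s)$. On that interval it is increasing, and all its orbits converge to $\frac12-s$. By compactness there is $N$, independent of $w$ and $h$, such that the $N$-th iterate is within $c_0\rho_1/4$ of $\frac12-s$. The last $N$ steps of the true orbit before $y\ge-\rho_1$ differ from frozen steps by $\cO(\epsilon)$. So the orbit enters $B^-$.
\end{proof}

\begin{lemma}\label{escape}
Assertion (T3) holds.
\end{lemma}

\begin{proof}
Let $h\ge3/2$. For some $j_0>0$, the section $\Din$ contains the points with $w_0=\frac12-h$ and $s\in\Sigma=(h,h+j_0)$. Let $w_n(s)$ be their orbits for $\epsilon=0$. An orbit that reaches $|w|>\frac12+s$ tends to $+\infty$. Suppose that this happens for no $s\in\Sigma$.

Since $s>3/2$, the point $0$ is mapped to $\frac14-s^2<-\frac12-s$. Hence $w_n(s)\ne0$ for all $n$ and all $s\in\Sigma$. As $w_n(h)=\frac12-h<0$, continuity gives $w_n(s)<0$ throughout. With $w_*=\frac12-s\neq w_0$ we obtain
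\[
|w_{n+1}-w_*|=|w_n+w_*|\,|w_n-w_*|\ge(s-\tfrac12)|w_n-w_*| .
\]
So $w_n$ is unbounded, a contradiction.

Therefore some point of $\Din$ with $y<-1$ satisfies $x_N>|y|+2$ for $\epsilon=0$ and some $N$. For small $\epsilon$, its $N$-th iterate has $x\ge|y|+1$ and $y<-1/2$. The region $\{x\ge|y|+1\}$ is forward invariant, since there $\tilde x-x\ge h(1-|\lambda|\epsilon)\ge h\epsilon$. Both claims follow.
\end{proof}

\subsection{Dynamics near the period-doubling point}\label{sec:flip}

Let $\lambda<1$. We now use \eqref{scaling} to normalize $h=1$, and write $\rho_1$ for the rescaled radius of $B^-$. With $v=x+y$ and $\mu=\lambda+1$, the map is
\begin{equation}\label{v}
\tilde v=(1-2y+v)v+\mu\epsilon,\qquad \tilde y=y+\epsilon .
\end{equation}
We allow complex $v$ and $y=s+it$. The \emph{defect} of a function $a$ is
\[
E[a](y)=a(y+\epsilon)-(1-2y+a(y))a(y)-\mu\epsilon .
\]
Along any orbit, $d=v-a(y)$ satisfies
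\begin{equation}\label{drec}
\tilde d=(1-2y+v+a)d-E[a].
\end{equation}
Let $s_j=s_0+j\epsilon\in[0,3]$ and $\epsilon\le\eta=o(1)$. The function $\log|1-2s|$ is integrable, and monotone on each side of $1/2$. Comparing sums with integrals gives, uniformly in $k<n$,
\begin{equation}\label{prod}
\prod_{j=k}^{n-1}(|1-2s_j|+\eta),\quad\prod_{j=k}^{n-1}\max(|1-2s_j|,\eta)\ =\ \exp\frac{\Lambda(s_n)-\Lambda(s_k)+o(1)}\epsilon .
\end{equation}

We need one exact and two approximate solutions. Put $\kappa=(2(|\mu|+1)\epsilon)^{1/2}$.

\begin{lemma}\label{laplace}
The following holds for small $\epsilon$.
\begin{enumerate}
\item[(a)] There is an analytic function $\psi=\cO(\epsilon)$ on $\{s>0.55\}$, real on the real axis, with $E[\psi]=0$.
\item[(b)] Fix $\sigma\in(0,\frac14)$ and $\vartheta\in(0,\frac12)$. There is a function $a=\cO(\epsilon)$ on $\{s\ge\sigma\}$ with $|E[a]|\le e^{(\Lambda(s)+2\vartheta)/\epsilon}$ for $\sigma\le s\le3$, and $|a-\psi|\le e^{(\Lambda(s)+2\vartheta)/\epsilon}$ for $0.6\le s\le3$.
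\item[(c)] There are a constant $q_0>0$ and an entire function $\chi$ such that $|\chi|\le|\mu|\epsilon/m$ and $|E[\chi]|\le Ce^{-q_0m/\epsilon}$ wherever $m:=\Re(e^{-i\pi/3}y)-\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega\in\{1,e^{-i\pi/3}\}$, consider the equation
\begin{equation}\label{borel}
2V'(r)=\omega(1-e^{-\epsilon\omega r})V(r)+\omega^2\int_0^rV(r')V(r-r')\rmd r',\qquad V(0)=\mu\epsilon/2 .
\end{equation}
Its linear part has the solution $e^{b(r)}$, where $b(r)=\Psi(\epsilon\omega r)/\epsilon$ and $\Psi(q)=\frac12(q-1+e^{-q})$.

If $\omega=1$, put $U=e^{-b}V$ on $[0,\infty)$. Convexity gives $b(r')+b(r-r')\le b(r)$. If $\omega=e^{-i\pi/3}$, put $U=V$ on $[0,q_0/\epsilon]$. Here $q_0$ is so small that $\Re b$ is nonincreasing, which is possible since $\Re[\omega(1-e^{-\omega q})]=-q/2+\cO(q^2)$. In both cases, variation of constants turns \eqref{borel} into $U=U_0+\mathcal B(U,U)$, with $\mathcal B$ bilinear and
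\[
|U_0|\le\tfrac12|\mu|\epsilon,\qquad|\mathcal B(U_1,U_2)(r)|\le\tfrac12\int_0^r|U_1|*|U_2| .
\]
In the norm $\|U\|=\int e^{-\kappa r}|U|\rmd r$ we have $\|\mathcal B(U_1,U_2)\|\le\|U_1\|\|U_2\|/(2\kappa)$. So the right-hand side is a contraction of the ball of radius $|\mu|\epsilon/\kappa$. Its fixed point is $C^1$ and satisfies
\[
|U(r)|\le\tfrac12|\mu|\epsilon+\tfrac12e^{\kappa r}\|U\|^2\le|\mu|\epsilon e^{\kappa r}.
\]

Define $\mathcal L_P(y)=\omega\int_0^Pe^{-\omega yr}V(r)\rmd r$. Integration by parts and \eqref{borel} give
\[
E[\mathcal L_P](y)=-2e^{-\omega yP}V(P)-\omega^2\iint_{r,r'\le P<r+r'}e^{-\omega y(r+r')}V(r)V(r')\rmd r\rmd r' .
\]
On $[0,P]$ we have $|V|\le|\mu|\epsilon e^{(\gamma+\kappa)r}$, where $\gamma=\Psi(\epsilon P)/(\epsilon P)<\frac12$ if $\omega=1$, and $\gamma=0$ otherwise. If $m=\Re(\omega y)-\gamma-\kappa>0$, it follows that
\begin{equation}\label{LP}
|\mathcal L_P(y)|\le|\mu|\epsilon/m,\qquad|E[\mathcal L_P](y)|\le C\epsilon(1+\epsilon P^2)e^{-mP}.
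\end{equation}
We obtain (a) from $\omega=1$ and $P\to\infty$, and (c) from $\omega=e^{-i\pi/3}$ and $P=q_0/\epsilon$.

For (b) take $\omega=1$, $Q(s)=-\log\max(1-2s,\vartheta)$ and $a(y)=\mathcal L_{Q(s)/\epsilon}(y)$. For $s\le(1-\vartheta)/2$ we have $\Psi(Q)-sQ=\Lambda(s)$. For larger $s$,
\[
\Psi(Q)-sQ-\Lambda(s)=\int_{(1-\vartheta)/2}^s\log\frac\vartheta{|1-2t|}\rmd t\le\vartheta .
\]
The quantity $s-\Psi(Q)/Q$ equals $-\Lambda(s)/Q$ in the first range and increases in the second, so it is bounded below by a positive constant for $s\ge\sigma$. Thus \eqref{LP} gives $a=\cO(\epsilon)$ and bounds $E[\mathcal L_P]$ by $e^{(\Lambda(s)+\vartheta+o(1))/\epsilon}$.

The difference $E[a]-E[\mathcal L_P]$ comes from the change of $P$ between $y$ and $y+\epsilon$. It is an integral over an $r$-interval of bounded length next to $P$, so it obeys the same bound. Finally, $\psi-a$ is the integral over $r\ge P$. Since $\Psi'\le\frac12$, this too obeys the same bound for $s\ge0.6$.
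\end{proof}

Call a family of orbits, starting in $\{s<0\}$, \emph{admissible} if $0\le t\le\epsilon^{2/3}$ and if, for each fixed $K$,
\[
x_n/\sqrt\epsilon-\xi(s_n/\sqrt\epsilon)\to0\quad\text{as }\epsilon\to0,\text{ uniformly for }0\le s_n\le K\sqrt\epsilon .
\]
By Proposition~\ref{slow}, the real orbits from $B^-$ and those on $S$ are admissible. This is uniform when the original step size ranges over a compact subset of $(0,h_0]$.

\begin{proposition}\label{delay}
Admissible orbits have the following properties, for every large fixed $K$ and small $\epsilon$.
\begin{enumerate}
\item[(i)] $|v_n|\le C\epsilon/s_n$ for $K\sqrt\epsilon\le s_n\le7/8$.
\item[(ii)] If $1\le\nu<\nu_*$, then $|v_n|\le C\epsilon$ and $|v_n-\psi(y_n)|\le e^{(\Lambda(s_n)+o(1))/\epsilon}$ for $0.6\le s_n\le\nu$.
\item[(iii)] Real orbits from $B^-$ satisfy $|x_n-\phi(y_n)|\le e^{(\Lambda(y_n)-c)/\epsilon}$ for $K\sqrt\epsilon\le y_n\le\nu$, with $c>0$.
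\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $M=8(|\mu|+1)$ and $K^2\ge M$. For large $K$, Lemma~\ref{weber}(b) gives $|v|\le M\epsilon/s$ at the first iterate with $s\ge K\sqrt\epsilon$. If this bound holds and $s\le7/8$, then $|1-2y+v|\le1-s/4$. Hence
\[
|\tilde v|\le\frac{M\epsilon}s-\frac{M\epsilon}8\le\frac{M\epsilon}{s+\epsilon}.
\]

(ii) Let $\vartheta>0$ be so small that $\Lambda+4\vartheta<0$ on $[\frac12,\nu]$. Choose $\sigma$ with $|\Lambda(\sigma)|\le\vartheta$, and take $a$ from Lemma~\ref{laplace}(b). Start \eqref{drec} at the first iterate with $s\ge\sigma$. As long as $|v|\le\sqrt\epsilon$, the multiplier has modulus at most $|1-2s|+o(1)$. Variation of constants and \eqref{prod} then give
\[
|v_n-a(y_n)|\le e^{(\Lambda(s_n)+3\vartheta)/\epsilon}.
\]
So $v_n=\cO(\epsilon)$ for $s_n\ge\frac12$, while (i) gives the same for $\sigma\le s_n\le\frac12$. This closes the induction. The second claim follows from the bound on $a-\psi$, because $\vartheta$ is arbitrary.

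(iii) At $y\approx K\sqrt\epsilon$, Proposition~\ref{slow}(iii) gives $|x-\phi(y)|\le Ce^{-c/\epsilon}$. By (i) and (ii), applied also to $S$, each further step multiplies this distance by at most $|1-2y|+\cO(\sqrt\epsilon)$. Apply \eqref{prod} and decrease $c$.
\end{proof}

\subsection{The end of the delay}\label{sec:buffer}

We keep the setting of Section~\ref{sec:flip}. The idea of the next proof is as follows. A longer delay would force $S$ to be abnormally close to $\psi$. But $\psi$ continues into the upper half-plane, where it is governed by a solution of \eqref{ric} different from $\xi$.

\begin{proposition}\label{end}
Let $\nu_*<\nu\le3$. For all small $\epsilon$ there is $y\in[1,\nu]$ with $|\phi(y)+y|>1$.
\end{proposition}

\begin{proof}
Suppose that $|\phi(y)+y|\le1$ on $[1,\nu]$ along a sequence $\epsilon\to0$. Below, $c$ denotes positive constants that may decrease from line to line.

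\emph{Step 1: closeness on the real axis.} The function $d=\phi+y-\psi$ satisfies
\[
d(y+\epsilon)=\big(1-2y+(\phi+y)+\psi\big)d(y).
\]
On $[2.1,\nu]$ the multiplier has modulus at least $2$. Hence $|d|\le C2^{-(\nu-\nu_*)/\epsilon}$ on $[2.1,\nu_*]$. Fix $\nu'\in(2.1,\nu_*)$ with $\Lambda(\nu')>-(\nu-\nu_*)\log2$. By Proposition~\ref{delay}(ii), the multiplier is $1-2y+\cO(\epsilon)$ on $[0.6,\nu']$. Iterating backwards from $\nu'$ gives
\begin{equation}\label{close}
|\phi(y)+y-\psi(y)|\le e^{(\Lambda(y)-c)/\epsilon},\qquad 0.6\le y\le1 .
\end{equation}

\emph{Step 2: closeness off the real axis.} Let $N=\lfloor(\frac34+\rho_1)/\epsilon\rfloor$ and $\mathbb D=\{|y-\frac34|\le\epsilon^{2/3},\ t\ge0\}$. For $y\in\mathbb D$, take the orbit with $x_0=y_0=y-N\epsilon$, and let $\hat v(y)$ be its $v$-coordinate after $N$ steps. This is a polynomial in $y$.

These orbits are admissible. Indeed, $\Im T=\cO(\epsilon^{1/6})$, so $e=X-\xi(\Re T)$ is initially $\cO(\epsilon^{1/6})$. As in \eqref{erec},
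\[
|\tilde e|\le\big(1+\tau(2\xi(\Re T)+|e|)\big)|e|+C\tau\epsilon^{1/6}\jb{\Re T}.
\]
By \eqref{mult} and Lemma~\ref{comp} with $k=0$, we get $e=\cO(\epsilon^{1/6})$ for $\Re T\in I$.

Proposition~\ref{delay}(ii) now gives $|\hat v-\psi|\le e^{(\Lambda(3/4)+o(1))/\epsilon}$ on $\mathbb D$. On the diameter, Proposition~\ref{delay}(iii) and \eqref{close} give the better bound $e^{(\Lambda(3/4)-c)/\epsilon}$. Let $\mathbb D'$ be the concentric half-disc of half the radius. On $\mathbb D'$, the harmonic measure of the diameter of $\mathbb D$ is bounded below by an absolute constant. Since $\log|\hat v-\psi|$ is subharmonic,
\begin{equation}\label{disc}
|\hat v-\psi|\le e^{(\Lambda(3/4)-c)/\epsilon}\quad\text{on }\mathbb D'.
\end{equation}
Put $t_1=\epsilon^{3/4}$ and $t_2=\epsilon^{2/3}/4$. Each line $\{t=t_j\}$ meets $\mathbb D'$ in a segment longer than $\epsilon$.

\emph{Step 3: continuation of $\psi$.} Fix a small $\sigma>0$, specified in Step 4. We claim that $\psi$ extends analytically to $\{s\ge\sigma,\ t_1\le t\le1\}$, with $E[\psi]=0$ and $\psi=\cO(\epsilon)$.

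Take $a$ from Lemma~\ref{laplace}(b) with $3\vartheta<|\Lambda(\sigma)|$. For $d=\psi-a$, the equation $E[\psi]=0$ reads
\[
\big(1-2y+2a(y)+d(y)\big)d(y)=d(y+\epsilon)+E[a](y).
\]
We solve it from right to left, starting at $s\approx3/4$. We have $|1-2y|\ge2t_1\gg\epsilon$. So if the right-hand side has modulus at most $\epsilon^2$, there is exactly one root with $|d(y)|\le\epsilon$, and it is simple. The resulting $\psi(y)$ is the small simple root of a quadratic equation with analytic coefficients, and is therefore analytic. Moreover,
\[
|d(y)|\le\frac{|d(y+\epsilon)|+|E[a](y)|}{(1-o(1))\max(|1-2s|,t_1)} .
\]
By \eqref{prod}, $|d(y)|\le e^{(\Lambda(s)+3\vartheta)/\epsilon}\le\epsilon^3$. This closes the induction and proves the claim.

Every point $y$ with $t\in\{t_1,t_2\}$ and $\sigma\le s\le3\sigma$ lies on an orbit from Step 2 that ends in $\mathbb D'$. Let $v$ be the value of that orbit at $y$. Along the orbit, $v-\psi$ is multiplied by $1-2y+\cO(\epsilon)$ at each step. So \eqref{prod} and \eqref{disc} give
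\begin{equation}\label{back}
|v-\psi(y)|\le e^{(\Lambda(s)-c)/\epsilon}.
\end{equation}

\emph{Step 4: comparison with $\chi$.} For $|y|\le1/4$ let $H(y)=\exp\big(\epsilon^{-1}\int_0^y\log(1-2u)\rmd u\big)$. Then
\[
H(y+\epsilon)=(1-2y)(1+\cO(\epsilon))H(y),\qquad\epsilon\log|H(y)|=t^2-s^2+\cO(|y|^3).
\]
In the first quadrant, $\Re(e^{-i\pi/3}y)\ge|y|/2$. Choose $\sigma$ small, in terms of $q_0$ only, and $K$ large. Then Lemma~\ref{laplace}(c) gives, for $K\sqrt\epsilon\le|y|\le6\sigma$ in this quadrant,
\begin{equation}\label{chi}
|\chi|\le C\epsilon/|y|,\qquad|E[\chi]/H|\le Ce^{-q_0|y|/(8\epsilon)}.
\end{equation}
We also take $\sigma$ so small that $|H|\ge e^{\sigma^2/\epsilon}$ for $t=4\sigma$ and $\sigma\le s\le3\sigma$.

Let $\kappa_0=\kappa/\sqrt\epsilon$, a constant. On the half-plane $\Re(e^{-i\pi/3}T)>\kappa_0$, the functions $\epsilon^{-1/2}\chi(\sqrt\epsilon\,T)$ are bounded by $|\mu|/(\Re(e^{-i\pi/3}T)-\kappa_0)$. By Montel's theorem we may pass to a subsequence converging locally uniformly to some $\chi_0$. Since $E[\chi]/\epsilon\to0$, we have $\chi_0'=\chi_0^2-2T\chi_0+\mu$. That is, $\chi_0-T$ solves \eqref{ric}.

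As $T\to i\infty$, this solution is $-T+o(1)$, whereas $\xi=T+o(1)$ by Lemma~\ref{weber}(a). The two solutions are therefore different. By uniqueness for \eqref{ric} and analytic continuation, $\chi_0(K)-K\ne\xi(K)$.

Consider $(v-\chi)/H$ along an orbit from Step 2. By admissibility, its modulus at the first iterate with $s\ge K\sqrt\epsilon$ lies between two positive multiples of $\sqrt\epsilon$. By \eqref{drec}, \eqref{chi} and Proposition~\ref{delay}(i), each later step up to $s=3\sigma$ multiplies it by $1+\cO(\epsilon/s)$ and adds $\cO(e^{-c/\sqrt\epsilon})$. As $\sum\epsilon/s_n=\cO(\log\frac1\epsilon)$, its modulus stays between $\epsilon^C$ and $\epsilon^{-C}$.

For $t\in\{t_1,t_2\}$ we have $|H|=e^{(\Lambda(s)+o(1))/\epsilon}$. Thus \eqref{back} shows that $Z=(\psi-\chi)/H$ satisfies, with a larger $C$,
\begin{equation}\label{two}
\epsilon^C\le|Z(y)|\le\epsilon^{-C}\qquad\text{for }\sigma\le s\le3\sigma,\ t\in\{t_1,t_2\}.
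\end{equation}

\emph{Step 5: the maximum principle.} The function $Z$ is analytic on the rectangle $\mathcal Q=\{\sigma\le s\le3\sigma,\ t_1\le t\le4\sigma\}$. There $\psi,\chi=\cO(\epsilon)$, so by \eqref{drec} and \eqref{chi},
\[
Z(y+\epsilon)=(1+\cO(\epsilon))Z(y)+\cO(e^{-c/\epsilon}).
\]
Hence there are constants $C_1,c_2>0$ with two properties. First, $|Z|\le e^{-c_2/\epsilon}$ on the top side, where $H$ is exponentially large. Second, for $y$ on a vertical side there is $y'\in y+\epsilon\mathbb Z$ with $|\Re y'-2\sigma|\le\epsilon$ and $|Z(y)|\le C_1|Z(y')|+e^{-c_2/\epsilon}$.

Put $c_3=c_2/(8\sigma)$, fix $C_2>0$ with $e^{C_2\sigma^2}\ge4C_1$, and let
\[
Y(y)=Z(y)\exp\big(-ic_3y/\epsilon-C_2(y-2\sigma)^2\big),\qquad|Y|=|Z|\,e^{c_3t/\epsilon-C_2(s-2\sigma)^2+C_2t^2}.
\]
On the top side, $|Y|\le Ce^{-c_2/(2\epsilon)}$. On the vertical sides, $|Y|\le\frac12\max_{\mathcal Q}|Y|+Ce^{-c_2/(2\epsilon)}$. On the bottom side, $|Y|\le2\epsilon^{-C}e^{c_3t_1/\epsilon}$ by \eqref{two}. By the maximum principle, this last bound holds on all of $\mathcal Q$. But \eqref{two} also gives $|Y(2\sigma+it_2)|\ge\epsilon^Ce^{c_3t_2/\epsilon}$. Since $(t_2-t_1)/\epsilon\sim\epsilon^{-1/3}/4$, this is a contradiction.
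\end{proof}

\subsection{Connecting the regions and proof of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $S$ be the curve of Proposition~\ref{slow}, and put $\phi(y)=\delta\Phi(y/\delta)$. If $\lambda<1$, then $\xi(T)+|T|$ is bounded, which gives the estimate for $\phi$. An orbit from $B^-\cup B^+$ has $A_n\ge\rho^2/(4\epsilon)$ once $y_n\ge\rho$. So Proposition~\ref{slow}(iii) proves (G1). Assertion (G2) is Proposition~\ref{jump} with $\varrho=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{scaling} we may assume $\rho=1$; this changes $\frac h2\epsilon\log\frac1\epsilon$ only by $\cO(\epsilon)$. Take $h_0=\max(\nu_0,1)$, let $\rho_1$ and $j_0$ be as in Section~\ref{sec:entry}, and put $J=(-j_0,j_0)$. Let $S$ be the curve of Proposition~\ref{slow} for the radius $\rho_1$. By Lemma~\ref{entry}, every orbit from $\Din$ enters $B^-$ before reaching $x\ge1$. Now (T2) is Proposition~\ref{jump} with $\varrho=1$ and $\alpha=\beta=0$, and (T3) is Lemma~\ref{escape}.

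Let $\lambda<1$ and $v=x+y$. We claim that
\begin{equation}\label{last}
|v|\le C\epsilon,\qquad|x-\phi(y)|\le Ce^{-c/\epsilon}\qquad\text{for }2\rho_1\le y\le5/4 .
\end{equation}
For $h\ge1/2$, rescale to $h=1$ and use Proposition~\ref{delay} with $\nu=2$, noting that $\frac54h<2<\nu_*$.

For $h\le1/2$, consider the first iterate with $y\ge\rho_1$. The constants in Proposition~\ref{slow} do not depend on $\rho_1$. So, if $\rho_1$ was chosen small enough, $|v|\le\rho_1/2$ there, both on the orbit and on $S$. We have $\tilde v=(1-2hy+hv)v+h\mu\epsilon$, and
\[
|1-2hy+h(v+v')|\le1-h\rho_1\qquad\text{for }\rho_1\le y\le5/4,\quad|v|,|v'|\le\rho_1/2 .
\]
Thus $|v|\le\rho_1/2$ persists, $v=\cO(\epsilon)$ once $y\ge2\rho_1$, and the distance to $S$ does not grow. This proves \eqref{last}.

For $0<y\le2\rho_1$, Proposition~\ref{slow} gives $x>-1$. By \eqref{last}, the first iterate with $y>0$ and $x\le-1$ therefore has $y=1+\cO(\epsilon)$. The step leading to it changes $x$ by $h(v(v-2y)+\lambda\epsilon)=\cO(h\epsilon)$. This proves (T1).
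\end{proof}

\begin{proof}[Proof of Theorem~\ref{buffer}]
Rescale to $h=1$. Then (B1) is Proposition~\ref{delay}(i),(ii), applied to the orbits on $S$. For (B2) it suffices to treat $\nu\le3$, which is Proposition~\ref{end}.
\end{proof}

\section{Summary and Outlook}\label{sec:out}

For the Euler map \eqref{euler}, the admissible step sizes do not depend on $\epsilon$. The passage between sections at distance $\rho$ fails only when $h\rho\ge3/2$, where the fast dynamics at the entry no longer has a trapping interval. The outgoing branch is followed for longer, up to $hy=\nu_*$. Near the singularity, a single solution of the Riccati equation determines the leading behaviour for every scheme, and the first trace of the discretization in the exit height is the logarithmic term in \eqref{exit}.

Several questions are not addressed here. Our constants are not uniform as $\lambda\to1$, so the transition through the canard regime is excluded. For Runge--Kutta methods other than Euler's, Theorem~\ref{general} is local, and we have not determined the analogues of the thresholds $3/2$ and $\nu_*$. Finally, (B2) concerns the curve $S$. Individual orbits on it may stay near $S_\ta^+$ for longer, and it would be interesting to find the distribution of their exit points.

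\end{document}
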